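\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{definition}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{spec}[theo]{Prior Specification}

\newcommand{\RR}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bZ}{\boldsymbol Z}
\newcommand{\hmu}{\widehat{\boldsymbol\mu}}
\newcommand{\Nor}{\mathrm N}
\newcommand{\D}{\mathsf D}
\newcommand{\Hel}{D_{\mathrm{Hel}}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\RPE}{R_{\mathrm{PE}}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\Han}{\mathrm{Han}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\allowdisplaybreaks

\title{Optimal compound regret via Dirichlet process priors}
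\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the estimation of $n$ fixed, bounded Gaussian means. Ignatiadis and Kankanala showed that the posterior mean under a Dirichlet process prior, possibly smoothed, comes within $n^{-1/2}\log^{5/2}n$ of the best permutation equivariant rule in root mean squared error. We improve this to the optimal order $n^{-1/2}$, for the Dirichlet process and for every smoothing prior with a doubling property. In mean squared error, the Dirichlet process rule attains the minimax order of regret, $n^{-1}(\log n/\log\log n)^2$, and its regret is $O(s^2/n)$ when the means take $s$ values. With a Gaussian base measure, no bound on the means has to be known. Smoothing has a cost on this finer scale: with a compact base measure and a Beta prior on the smoothing variance, the worst-case regret is larger by a factor of exact order $\log n$.
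\end{abstract}

\section{Introduction}

Compound decision theory \citep{robbins1951} asks how well many related parameters can be estimated when they are fixed and not drawn from a common distribution. In its standard example we observe
\begin{equation}\tag{CD}\label{eq:CD}
Z_i\sim\Nor(\mu_i,1)\ \text{ independently},\qquad \bmu=(\mu_1,\dots,\mu_n)\in[-M,M]^n .
\end{equation}
A nonparametric Bayesian acts as if the $\mu_i$ were i.i.d.\ from a distribution $G$, puts a prior $\Pi$ on $G$, and reports the posterior mean $\hmu(\Pi)$. For Dirichlet process priors and their Gaussian smoothings, \citet{IK} proved that this rule is admissible. Their main theorem bounds its regret in root mean squared error (RMSE) under \eqref{eq:CD}. At best the bound is $n^{-1/2}\log^{5/2}n$, the rate that \citet{JZ} obtained for the nonparametric maximum likelihood estimator (NPMLE). This leaves open whether the logarithms belong to the problem, to the prior, or to the proof.

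This paper makes three contributions, all for the same estimator and the same oracle. Write $k_n:=\log n/\log\log n$. First, the RMSE regret is $O(n^{-1/2})$, which is optimal. Second, the regret of the Dirichlet process rule in mean squared error is $O(d^2/n)$, where $d=O(k_n)$ counts the atoms of the empirical distribution of $\bmu$ that can be resolved from $n$ observations. It follows that the minimax compound regret has order $k_n^2/n$, and that a Dirichlet process prior which does not depend on $n$ attains it. Third, for a compact base measure we show that the usual smoothing priors have worst-case regret of exact order $k_n^2\log n/n$.

Section~\ref{sec:main} states the optimal rates and Section~\ref{sec:smooth} studies the cost of smoothing. Section~\ref{sec:concl} concludes and Section~\ref{sec:ideas} outlines the proofs, which are given in full in the Appendix.

\subsection{Literature review: Sharp rates for empirical Bayes}

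Sharp results are available when the means are i.i.d.\ from a compactly supported distribution. \citet{PW} proved a regret lower bound of order $k_n^2/n$. \citet{CW} matched it by combining a sharp regret--Hellinger inequality with the minimax squared Hellinger rate $k_n/n$, which they also determined. \citet{HM} showed that the NPMLE constrained to a known interval attains this regret. Also under i.i.d.\ sampling, \citet{CTHP} bound the regret of hierarchical Bayes rules, while \citet{ZV} and \citet{Asc} study adaptation to finitely supported mixing distributions for the NPMLE and for Dirichlet process mixtures, respectively.

For fixed means, \citet{Datta} established asymptotic optimality of Bayes rules, and \citet{GR} showed that the separable and equivariant oracles differ by $O(1/n)$ in mean squared error. Combined with the latter result, the proof of \citet{IK} gives a mean squared regret of $O(n^{-1}\log^5n)$. That proof rests on posterior contraction at the rate $n^{-1/2}\log n$ of \citet{GV}. We are not aware of an earlier proof that a Dirichlet process mixture contracts at the exact minimax rate, or that any estimator attains the regret $k_n^2/n$ for fixed means.

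\section{Compound decisions}\label{sec:main}

\subsection{Setup}

Let $\varphi$ be the standard normal density. For a distribution $G$, the marginal density and the Bayes rule are
\[
f_G(z):=\int\varphi(z-x)\,dG(x),\qquad \delta_G(z):=z+f_G'(z)/f_G(z).
\]
Let $G_0$ be the empirical distribution of $\bmu$, and put $f_0:=f_{G_0}$ and $\delta_\star:=\delta_{G_0}$. We write $\Hel^2(f,g):=\frac12\int(\sqrt f-\sqrt g)^2$ and $\D(G):=\Hel(f_G,f_0)$.

The RMSE of an estimator is $R(\hmu,\bmu):=(n^{-1}\E_{\bmu}\|\hmu-\bmu\|_2^2)^{1/2}$. Its infimum over all permutation equivariant rules, which may be chosen with knowledge of $\bmu$, is denoted by $\RPE(\bmu)$. We consider both the RMSE regret $R-\RPE$ and the mean squared regret
\[
\Reg(\hmu,\bmu):=R^2(\hmu,\bmu)-\RPE^2(\bmu).
\]
Throughout, $C$ and $c$ denote positive constants that depend only on $M>0$ and the prior, and may change from line to line.

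\subsection{Bayesian nonparametrics}

We use the priors of \citet{IK}.

\begin{spec}\label{spec}
Let $G=Q*\Nor(0,A)$, where $Q\sim\mathrm{DP}(\alpha,H)$ and $A\sim\Gamma$ are independent. The law $\Gamma$ is supported on a bounded interval $[0,\bar A]$ and, for some $\kappa\ge0$, satisfies $\Gamma([0,u])\ge cu^{C}\exp(-Cu^{-\kappa})$ for small $u>0$. The base measure $H$ is of one of two types.
\begin{enumerate}
\item[(i)] \textbf{Base-Compact:} $H$ has a continuous positive density on its support $[-R_H,R_H]$, where $R_H\ge M$.
\item[(ii)] \textbf{Base-Gauss:} $H$ is a centered nondegenerate normal distribution.
\end{enumerate}
We call $\Pi$ a \emph{Dirichlet process prior} if $A=0$ almost surely.
\end{spec}

Our bounds depend on $\bmu$ through its \emph{effective order}
\begin{equation}\label{eq:d}
d(\bmu):=\min\Big\{j\ge1: v_j\le\sqrt{(2j)!/n}\Big\},\qquad
v_j:=\min_{P\text{ monic},\ \deg P=j}\ \frac1n\sum_{i=1}^nP(\mu_i)^2 .
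\end{equation}
Since $v_j\le M^{2j}$, we always have $d(\bmu)\le Ck_n$. If the means take at most $s$ values, then $v_s=0$ and $d(\bmu)\le s$. Also, $v_1$ is the empirical variance of the means, so $d(\bmu)=1$ whenever that variance is at most $\sqrt{2/n}$.

\begin{theo}[Posterior contraction]\label{th:contr}
Let $\Pi$ be a Dirichlet process prior with either base measure. There is a constant $t_0$ such that, for all sufficiently large $n$, all $\bmu\in[-M,M]^n$ and all $t\ge t_0$,
\[
\E_{\bmu}\,\Pi\Big(\D(G)>t\sqrt{d(\bmu)/n}\ \Big|\ \bZ\Big)\le e^{-c\,t\,d(\bmu)} .
\]
\end{theo}

The worst-case squared radius is $O(k_n/n)$, the minimax rate for density estimation found by \citet{CW}. The next theorem is our main result.

\begin{theo}[Mean squared regret]\label{th:mse}
Let $\Pi$ be a Dirichlet process prior with either base measure. For all $n\ge3$ and $\bmu\in[-M,M]^n$,
\[
\Reg(\hmu(\Pi),\bmu)\le C\,\frac{d(\bmu)^2}{n}\le\frac{C'}{n}\Big(\frac{\log n}{\log\log n}\Big)^2 .
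\]
For sufficiently large $n$, every estimator satisfies $\sup_{\bmu\in[-M,M]^n}\Reg(\hmu,\bmu)\ge ck_n^2/n$.
\end{theo}

Under Base-Gauss, one admissible rule is therefore rate optimal for every $M$ at once. The bound $Cs^2/n$ for $s$-valued means needs no separation between the values and no lower bound on their frequencies.

We now return to the RMSE criterion. Call $\Gamma$ \emph{doubling} if $\Gamma([0,2u])\le C\,\Gamma([0,u])$ for all $u>0$. This holds for the Dirichlet process prior, for every $\Gamma$ with an atom at zero, and for every Beta distribution. It implies that we may take $\kappa=0$.

\begin{theo}[RMSE regret]\label{th:rmse}
Let $\Pi$ satisfy Specification~\ref{spec} with either base measure and a doubling $\Gamma$. For all $n\ge3$,
\[
\sup_{\bmu\in[-M,M]^n}\big\{R(\hmu(\Pi),\bmu)-\RPE(\bmu)\big\}\le\frac{C}{\sqrt n}.
\]
For every estimator, this supremum is at least $c/\sqrt n$.
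\end{theo}

The two optimal rates are compatible because they are driven by different mean vectors. The RMSE regret is largest when the oracle risk is close to zero, and there $d(\bmu)=1$.

\section{The cost of smoothing}\label{sec:smooth}

For a compact base measure, the bound of \citet{IK} can be improved for every $\Gamma$ and every $\kappa$. Their bound is $C\eps_n(\Pi)\log^{3/2}n$, where
\[
\eps_n(\Pi):=\big(n^{-1/2}\log n\big)\vee\big(n^{-1/(2+\kappa)}\log^{\kappa/(2+\kappa)}n\big).
\]

\begin{theo}[General smoothing priors]\label{th:general}
Let $\Pi$ satisfy Specification~\ref{spec} under Base-Compact. For all $n\ge3$ and $\bmu\in[-M,M]^n$,
\begin{align*}
R(\hmu(\Pi),\bmu)-\RPE(\bmu)&\le C\big\{(n^{-1}\log n)^{1/2}+n^{-1/(2+\kappa)}\big\},\\
\Reg(\hmu(\Pi),\bmu)&\le C\big\{n^{-1}k_n^2\log n+k_n\,n^{-2/(2+\kappa)}\big\}.
\end{align*}
\end{theo}

For $\kappa=0$ the second bound exceeds the minimax rate by a factor $\log n$. That factor cannot be removed.

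\begin{theo}[Smoothing is suboptimal]\label{th:sub}
In Theorem~\ref{th:general}, suppose that $\Gamma$ has a density bounded below by $cu^{C}$ for small $u>0$, as a Beta distribution does. Then, for sufficiently large $n$,
\[
c\,\frac{k_n^2\log n}{n}\le\sup_{\bmu\in[-M,M]^n}\Reg(\hmu(\Pi),\bmu)\le C\,\frac{k_n^2\log n}{n}.
\]
\end{theo}

The unfavorable means lie at the nodes of a Gauss quadrature of a normal law. The smoothed prior can produce that law with one atom, whereas reproducing the quadrature takes order $k_n$ accurately placed atoms. The posterior keeps the normal law even when the data are able to reject it.

\section{Conclusion}\label{sec:concl}

For bounded means, the Dirichlet process posterior mean has regret of optimal order under both criteria. Doubling smoothing priors preserve optimality in RMSE, but not in general in mean squared error. One part of Specification~\ref{spec} is not covered: for a Gaussian base measure together with a non-doubling $\Gamma$, we do not improve the bound of \citet{IK}. We also make no claim that the first bound of Theorem~\ref{th:general} is sharp.

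\section{Proof ideas}\label{sec:ideas}

A lower bound on the prior mass of a ball costs a factor $\log n$ per dimension. To avoid this loss we compare the masses of concentric balls, as in \citet{GGV}. The main new ingredient is the following estimate.

\begin{prop}[Prior mass]\label{pr:mass}
Let $\Pi$ be a Dirichlet process prior with either base measure, let $d=d(\bmu)$ and $\eps=\sqrt{d/n}$, and fix $K'\ge1$, on which the constants may depend. For sufficiently large $n$ there is a number $V\ge e^{-Cd\log n}$ such that, for all $t\ge1$ and $L>0$,
\begin{align}
\Pi(\D\le4\eps)&\ge e^{-Cd}\,V,\label{eq:massL}\\
\Pi(\D\le t\eps)&\le e^{Cd\log^2(et)}\,V,\label{eq:massU}\\
\Pi\Big(\D\le t\eps,\ \int_{|x|>L}e^{K'x^2}dG>\eps/K'\Big)&\le e^{Cd\log^2(et)-cL^2}\,V.\label{eq:massT}
\end{align}
\end{prop}

To prove it, we select about $d$ atoms of $G$ and use their moments as coordinates. In these coordinates the prior intensity is essentially the inverse square of a Hankel determinant. The lower bound integrates this intensity over an explicit set. The upper bound cancels it against the Cauchy--Binet expansion of the Hankel determinant of $G$.

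The mixtures near $f_0$ form a set of approximate dimension $O(d)$, so Proposition~\ref{pr:mass} yields the squared contraction radius $d/n$. A Bernstein inequality of \citet{CW} converts this to a bound on Bayes rules at the price of one more factor $d$. Finally, the leave-one-out representation of \citet{Datta} lets us average over the fixed means without an empirical process argument.

\appendix

\section{Notation and polynomial lemmata}

\subsection{Notation}

We fix $\bmu$ and take $n$ large. All bounds, including those written $n^{o(1)}$, are uniform in $\bmu$. For bounded $n$ the upper bounds on regret follow from \eqref{eq:crude0} below. We write $\nu(P):=\int P\,d\nu$ and
\[
T:=M+4\sqrt{\log n},\qquad \|u\|^2:=\int u^2/f_0,\qquad \bar v_j:=\sqrt{(2j)!/n},\qquad\rho_j:=v_j/\bar v_j .
\]
Then $\D(G)\le\|f_G-f_0\|/\sqrt2$. Since $f_G\le2f_0+2(\sqrt{f_G}-\sqrt{f_0})^2$,
\begin{equation}\label{eq:tail}
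G(|x|>y)\le2\int_{|z|>y}f_G\le4\int_{|z|>y}f_0+8\D(G)^2 .
\end{equation}
In particular, $G([-M-2,M+2])\ge1/2$ if $\D(G)\le1/8$. We also have $|\log(f_0/\varphi)(z)|\le M|z|+M^2/2$. By Jensen's inequality, $f_0(z)\ge e^{-M^2/2}\varphi(z-\bar\mu)$, where $\bar\mu$ is the mean of $G_0$.

Call a polynomial \emph{standard} if it is monic with all zeros in $[-M,M]$. For $j\le d(\bmu)$, the minimizer $\pi_j$ in \eqref{eq:d} is the monic orthogonal polynomial of $G_0$, and it is standard. Since $v_{j+1}\le M^2v_j$, we have $\rho_{j+1}\le M^2\rho_j/(2j+1)$, and so
\begin{equation}\label{eq:rho}
\rho_j\le Ce^{-(j-i)}\rho_i\qquad(0\le i\le j).
\end{equation}
Let $\beta_l^2$ be the minimum of $\int P^2f_0$ over monic $P$ of degree $l$. For a unit-variance normal density this minimum is $l!$, so $\beta_l^2\ge l!$.

For a polynomial $P$, let $\widetilde P$ be the polynomial with $\int\widetilde P(z)\varphi(z-x)\,dz=P(x)$. This map sends $x^l$ to the Hermite polynomial $\He_l$. Taylor expansion at zero and $|\He_j(0)|\le\sqrt{j!}$ give
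\begin{equation}\label{eq:herm}
|\He_l(z)|\le\sqrt{l!}\,e^{|z|\sqrt l}.
\end{equation}

Given nodes $y_0,\dots,y_{N-1}\in[-M,M]$, possibly repeated, Newton's interpolation formula reads
\begin{equation}\label{eq:newton}
\varphi(z-x)=\sum_{l<N}e_l(z)\,\omega_l(x)+\omega_N(x)\,e_*(z,x),\qquad\omega_l(x):=\prod_{j<l}(x-y_j).
\end{equation}
Here $e_l$ and $e_*$ are the divided differences of $x\mapsto\varphi(z-x)$ at $(y_0,\dots,y_l)$ and at $(y_0,\dots,y_{N-1},x)$. For a linear functional $\nu$ on polynomials of degree less than $N$, put $F_\nu:=\sum_{l<N}\nu(\omega_l)e_l$. Then $\nu(P)=\int\widetilde PF_\nu$ for all such polynomials.

\subsection{Preliminary lemmata}

\begin{lemm}\label{le:poly}
Let $P$ be standard of degree $l$, and let $y=|x|+2M$. Then
\begin{gather*}
\int\widetilde P(z)^2\varphi(z-x)\,dz\le l!\,e^{2(|x|+M)\sqrt l},\\
\|\varphi^{(l)}(\cdot-x)\|\le\sqrt{l!}\,e^{y^2+y\sqrt l},\qquad
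\|e_*(\cdot,x)\|\le e^{y^2+y\sqrt N}/\sqrt{N!}.
\end{gather*}
\end{lemm}

\begin{proof}
The first integral equals $\sum_jP^{(j)}(x)^2/j!$. With $b=|x|+M$ we have $|P^{(l-i)}(x)|\le l!\,b^i/i!$, so the sum is at most $l!\sum_i(b^2l)^i/i!^2\le l!\,e^{2b\sqrt l}$.

Next, $\varphi(z-x)^2/\varphi(z-\bar\mu)=e^{(x-\bar\mu)^2}\varphi(z-2x+\bar\mu)$. The lower bound on $f_0$ and the preceding calculation for $\He_l$ give
\[
\|\varphi^{(l)}(\cdot-x)\|^2\le l!\exp\big\{M^2/2+(x-\bar\mu)^2+2|x-\bar\mu|\sqrt l\big\}.
\]
This implies the second bound. It also implies the third, because $N!\,e_*(\cdot,x)$ is, up to sign, an average of $\varphi^{(N)}(\cdot-\xi)$ over $\xi$ in the convex hull of $x$ and the nodes (the Hermite--Genocchi formula).
\end{proof}

\begin{lemm}\label{le:vol}
In the coordinates $(\nu(x),\dots,\nu(x^{N-1}))$, the ellipsoid $\{\nu:\nu(1)=0,\ \|F_\nu\|\le r\}$ has volume at least $e^{-CN}\prod_{l=1}^{N-1}(r\beta_l/\sqrt N)$.
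\end{lemm}

\begin{proof}
Let $\Sigma$ be the Gram matrix of $e_0,\dots,e_{N-1}$ for $\|\cdot\|$. Let $W$ be a random Hermitian $N\times N$ matrix with density proportional to $e^{-\tr W^2/2}$. Its eigenvalues have density $\mathrm{Van}(z)^2\prod_i\varphi(z_i)/(N!\,b_N)$, where $\mathrm{Van}$ is the Vandermonde determinant and $b_N=\prod_{l<N}l!$. Put $\phi=\log(f_0/\varphi)$, which is $M$-Lipschitz, and $Y=\mathrm{diag}(y_l)$.

For a Haar unitary $U$, the Harish-Chandra--Itzykson--Zuber formula \citep{IZ} states that $\E e^{\tr(\mathrm{diag}(z)UYU^*)}=b_N\det(e^{z_iy_l})/\{\mathrm{Van}(z)\mathrm{Van}(y)\}$. Hence
\[
\det(e_l(z_i))=b_N^{-1}e^{-\tr Y^2/2}\,\mathrm{Van}(z)\prod_i\varphi(z_i)\ \E e^{\tr(\mathrm{diag}(z)UYU^*)},
\]
and by continuity this also holds for repeated nodes. Andr\'eief's identity and Jensen's inequality give
\[
\det\Sigma\le b_N^{-1}\,\E e^{2\tr(WY)-\tr\phi(W)},\qquad \prod_{l<N}\beta_l^2=b_N\,\E e^{\tr\phi(W)} .
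\]
The two exponents have opposite means. Their Lipschitz constants in the Frobenius norm are at most $3M\sqrt N$ and $M\sqrt N$. The Gaussian concentration bound $\E e^{F}\le e^{\E F+\mathrm{Lip}(F)^2/2}$ therefore gives $\det\Sigma\cdot\prod_l\beta_l^2\le e^{5M^2N}$.

We have $\int e_0=1$, $\int e_l=0$ for $l\ge1$, and $|\int u|\le\|u\|$. So $e_0$ is at distance at least one from the span of the other $e_l$, and deleting it does not increase the Gram determinant. The passage from moments to the $\nu(\omega_l)$ is unit triangular, $\beta_0=1$, and the unit ball of $\RR^{N-1}$ has volume at least $N^{-(N-1)/2}$. The claim follows.
\end{proof}

\section{Proof of Proposition~\ref{pr:mass}}

Let $h$ be the density of $H$. We only use that $h\ge c$ on $[-M,M]$ and $h(x)\le Ce^{-cx^2}$ on $\RR$. For $1\le J\le d$ define
\[
V_J:=\bar v_J^{\alpha}\ \prod_{j<J}v_j^{-2}\ \prod_{l=1}^{2J-1}\frac{\beta_l}{\sqrt n},\qquad V:=V_d .
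\]
Since $v_j\le M^{2j}$, $\beta_l\ge1$ and $d\le C\log n$, we have $V\ge e^{-Cd\log n}$.

\subsection{Lemmata for the gamma process}

Write $G=\gamma/\gamma(1)$, where the atoms $(w_i,x_i)$ of $\gamma$ form a Poisson process with intensity $\alpha w^{-1}e^{-w}\,dw\,dH(x)$. The total mass $\gamma(1)$ is $\mathrm{Gamma}(\alpha,1)$ and independent of $G$. For $q\ge0$ we have $\E e^{-\gamma(q)}=e^{-\alpha H(\log(1+q))}$. This implies, for $p\ge1$ with $H(\log p)<\infty$ and any $F\ge0$,
\begin{equation}\label{eq:tilt}
\E\big[F(p\gamma)\,e^{-\gamma(p-1)}\big]=e^{-\alpha H(\log p)}\,\E F(\gamma),\qquad
\PP(\gamma(q)>1)\le2\alpha H(\log(1+q)).
\end{equation}
The identity follows by comparing Laplace functionals. It is the quasi-invariance property of \citet{TVY}.

For a measure $\sigma$ with $J$ atoms, let $m=(\sigma(1),\dots,\sigma(x^{2J-1}))$ and
\[
\Han(\sigma):=\det(m_{i+j})_{i,j<J}=\mathrm{Van}(x)^2\prod_iw_i .
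\]
The map from the weights and ordered locations to $m$ is injective. Its Jacobian is a confluent Vandermonde determinant, of absolute value $\mathrm{Van}(x)^4\prod_iw_i$. Let $\sigma_m$ be the $J$-atomic measure with moments $m$, and let $\gamma_S$ be the part of $\gamma$ carried by a set $S$ of atoms. The multivariate Mecke formula \citep[Theorem~4.4]{LP} becomes, for $F\ge0$,
\begin{equation}\label{eq:mecke}
\E\sum_{|S|=J}F(\gamma_S,\gamma-\gamma_S)=\E\int F(\sigma_m,\gamma)\,e^{-m_0}\prod_{i=1}^J\{\alpha h(x_i)\}\,\frac{dm}{\Han(\sigma_m)^2}.
\end{equation}

\begin{lemm}\label{le:upper}
Let $I$ be an interval. For $0\le j<J$, let $p_j$ be a polynomial of degree $j$ with leading coefficient $u_j^{-1/2}$. Let $p\ge1$ satisfy $H(\log p)<\infty$ and $p\ge\sum_jp_j^2$ on $I$. Let $\mathcal E$ be an event on which
\begin{itemize}
\item the moments of $\gamma|_I$ of orders $0,\dots,2J-1$ belong to a fixed set $\mathcal C\subset\RR^{2J}$,
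\item the matrix $(\int_Ip_ip_j\,d\gamma)_{i,j<J}$ has all eigenvalues at least $1/4$, and
\item $\gamma(p)\le U$.
\end{itemize}
Put $\Xi:=e^{C(J+U)}e^{-\alpha H(\log p)}\,\mathrm{vol}(\mathcal C)\prod_ju_j^{-2}$. Then $\PP(\mathcal E)\le\Xi$. If $q\ge0$ vanishes on $[-L,L]$, then
\[
\PP(\mathcal E,\ \gamma(q)>1)\le\Xi\,\big\{e^{-cL^2}+H(\log(1+q/p))^{1/2}\big\}.
\]
\end{lemm}

\begin{proof}
For a set $S$ of $J$ atoms in $I$, let $a_S:=\Han(\gamma_S)/\prod_ju_j=\det(\sqrt{w_i}\,p_j(x_i))^2$. On $\mathcal E$, the Cauchy--Binet formula gives $\sum_Sa_S\ge4^{-J}$. Let $\Psi(\gamma):=\prod_i(1+\sqrt{w_i})$, the product being over all atoms. Hadamard's inequality gives $a_S\le\prod_{i\in S}w_ip(x_i)$, and so $\sum_S\sqrt{a_S}\le\Psi(p\gamma)$. By H\"older's inequality,
\[
64^{-J}\le\Big(\sum_Sa_S\Big)^3\le\Psi(p\gamma)^2\sum_Sa_S^2 .
\]
Write $\gamma'=\gamma-\gamma_S$. On $\mathcal E$ we have $\Psi(p\gamma_S)^2\le2^Je^U$ and $\gamma'(p-1)\le U$. Thus
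\[
\mathbf 1_{\mathcal E}\le128^Je^{2U}\sum_Sa_S^2\,\mathbf 1\{m(\gamma_S)+m(\gamma'|_I)\in\mathcal C\}\,\Psi(p\gamma')^2e^{-\gamma'(p-1)} .
\]
Apply \eqref{eq:mecke}. The Hankel determinants cancel, and the integral in $m$ runs over a subset of a translate of $\mathcal C$. By \eqref{eq:tilt}, the remaining expectation is $e^{-\alpha H(\log p)}\E\Psi(\gamma)^2$. This proves the first bound, because
\[
\E\Psi(\gamma)^4=\exp\Big(\alpha\int_0^\infty\{(1+\sqrt w)^4-1\}\,w^{-1}e^{-w}dw\Big)<\infty .
\]
If $\gamma(q)>1$, then for each $S$ either an atom of $S$ lies outside $[-L,L]$, or $\gamma'(q)>1$. In the first case one factor $h(x_i)$ in \eqref{eq:mecke} is at most $Ce^{-cL^2}$. In the second case $\E\Psi(\gamma)^2$ is replaced by $\E[\Psi(\gamma)^2\mathbf 1\{\gamma(q/p)>1\}]$, which we bound by Cauchy--Schwarz and \eqref{eq:tilt}.
\end{proof}

\subsection{Proof of the upper bounds \eqref{eq:massU} and \eqref{eq:massT}}

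Put $r=t\eps$ and $q(x)=K'\eps^{-1}e^{K'x^2}\mathbf 1\{|x|>L\}$. We may assume $L\ge M+1$. If $r>n^{-1/4}$, then $\log t\ge c\log n$. In that case both bounds follow from $V\ge e^{-Cd\log n}$ and $\Pi(G(q)>1)\le C\,\PP(\gamma(q)>1)\le Ce^{-cL^2}\log n$. So let $r\le n^{-1/4}$ and $\D(G)\le r$.

\step{Step 1: The moments lie in an ellipsoid.}
Let $I=[-T,T]$, $G^\circ=G(\cdot\mid I)$ and $\nu=G^\circ-G_0$. By \eqref{eq:tail}, $G(I^c)\le Cr^2$, and hence $\D(G^\circ)\le Cr$. With $u=\sqrt{f_{G^\circ}}-\sqrt{f_0}$ we have
\[
\nu(P)=2\int\widetilde P\sqrt{f_0}\,u+\int\widetilde Pu^2 .
\]
Suppose $\deg P\le2d$ and $\int\widetilde P^2f_0=1$. The first term is at most $Cr$ in absolute value. Expanding $\widetilde P$ in the polynomials $\He_l(z-\bar\mu)$ and using \eqref{eq:herm} gives $|\widetilde P(z)|\le e^{C\sqrt d(1+|z|)}$. Since $d=o(\log n)$, the region $|z|\le2T$ contributes at most $n^{o(1)}r^2\le r$ to the second term. Outside it, $u^2\le2\varphi(|z|-T)$ and the contribution is at most $n^{-7}$. Therefore
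\begin{equation}\label{eq:ell}
\nu(P)^2\le Cr^2\int\widetilde P^2f_0\qquad(\deg P\le2d).
\end{equation}
Let $\widetilde P_l$ be the monic orthogonal polynomials of $f_0$. Then \eqref{eq:ell} says that $\sum_{l\le2d}\nu(P_l)^2/\beta_l^2\le Cr^2$. A Euclidean ball of radius $\sqrt d$ has volume at most $e^{\pi d}$ in every dimension. So for $J\le d$, the moments of $G^\circ$ of orders $1,\dots,2J-1$ lie in a fixed set of volume at most $(Ct)^{2d}\prod_{l=1}^{2J-1}(\beta_l/\sqrt n)$.

\step{Step 2: Choice of $J$.}
By \eqref{eq:ell}, Lemma~\ref{le:poly} and $(i+j)!^2\le(2i)!(2j)!$, there is a constant $C_1$ such that
\[
|\nu(\pi_i\pi_j)|\le te^{C_1\sqrt d}\sqrt{\bar v_i\bar v_j}\qquad(i,j\le d).
\]
Let $\Theta:=2dte^{C_1\sqrt d}$, and let $J$ be the least index with $\rho_J\le\Theta$. Since $\rho_0=\sqrt n>\Theta$ and $\rho_d\le1$, we have $1\le J\le d$. Put $p_j=\pi_j/\sqrt{v_j}$ for $j<J$. Then $|\nu(p_ip_j)|\le1/(2d)$, so the matrix $(G^\circ(p_ip_j))$ has eigenvalues in $[1/2,3/2]$. Moreover, $G^\circ(\pi_J^2)\le2\Theta\bar v_J$.

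\step{Step 3: Application of Lemma~\ref{le:upper}.}
Take $p=\sum_{j<J}p_j^2+\pi_J^2/(\Theta\bar v_J)$ on $I$, and $p=1$ elsewhere. The event $\mathcal E=\{\D(G)\le r,\ 1\le\gamma(1)\le2\}$ has probability $c\,\Pi(\D\le r)$. It satisfies the hypotheses of the lemma with $U=9d$, and with $\mathrm{vol}(\mathcal C)$ at most $4^J$ times the volume in Step~1.

Since $h$ is bounded, $\int_I\log|x-y|\,dH(x)\ge-C$ for every $y$. Also $H(I^c)\log n\le C$. Hence $H(\log p)\ge-\log(\Theta\bar v_J)-Cd$, and the lemma gives $\Pi(\D\le r)\le(Ct)^{Cd}V_J$. By $\beta_{2j}\beta_{2j+1}\ge n\bar v_j^2$ and \eqref{eq:rho},
\[
\frac{V_J}{V}\le\prod_{j=J}^{d-1}\rho_j^2\le\prod_{i\ge0}\max(1,C\Theta e^{-i})^2\le e^{C(d+\log^2t)} .
\]
This proves \eqref{eq:massU}.

For $x\in I$ with $|x|>L$ we have $\pi_J(x)^2\ge1$, and so $q/p\le K'\Theta\sqrt{(2d)!}\,e^{K'x^2}$. Outside $I$ we have $q/p\le K'e^{(K'+1)x^2}$. Thus $H(\log(1+q/p))\le C(d^2+\log t)e^{-cL^2}$, and the second part of the lemma proves \eqref{eq:massT}.\qed

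\subsection{Proof of the lower bound \eqref{eq:massL}}

\step{Step 1: A nondegenerate center.}
Let $\mathbf J_j$ be the $j\times j$ Jacobi matrix of $G_0$. Let $\mathbf K$ be the semi-infinite Jacobi matrix with zero diagonal and off-diagonal entries $M/2$. The Jacobi matrix
\[
\tfrac12(\mathbf J_d\oplus0)+\tfrac12(\mathbf J_{d-1}\oplus\mathbf K)
\]
has norm at most $M$, so its spectral measure $G'$ is supported on $[-M,M]$. Its leading block of size $d-1$ is $\mathbf J_{d-1}$. Thus $G'$ shares with $G_0$ the polynomials $\pi_0,\dots,\pi_{d-1}$ and the moments of order less than $2d-2$. The squared norms $v_j'$ of its monic orthogonal polynomials are products of squared off-diagonal entries. So $v_j'\le v_j$ for $j<d$, and $v_j'\ge c^{j-d+1}v_{d-1}$ for $j\ge d$.

Formula \eqref{eq:newton} with $\omega_N=\pi_{d-1}^2$ and Lemma~\ref{le:poly} give $\|f_{G'}-f_0\|\le e^{C_2\sqrt d}\rho_{d-1}/\sqrt n$. Recall that $\rho_{d-1}>1$, and set
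\[
\lambda:=\frac{e^{-C_2\sqrt d}}{2\rho_{d-1}},\qquad G_1:=(1-\lambda)G_0+\lambda G',\qquad\text{so that }\ \|f_{G_1}-f_0\|\le n^{-1/2}.
\]
Let $\hat\pi_j$ and $\hat v_j$ be the monic orthogonal polynomials of $G_1$ and their squared norms. The minimum property gives $v_j/2\le\hat v_j\le v_j$ for $j<d$, and $\lambda v_j'\le\hat v_j\le M^{2(j-d)}G_1(\pi_d^2)$ for $j\ge d$. By Lemma~\ref{le:poly}, $G_1(\pi_d^2)\le e^{C\sqrt d}\bar v_d$. Hence
\[
|\log(\hat v_j/\bar v_d)|\le C(\sqrt d+j-d)\qquad(j\ge d).
\]

By Lemma~\ref{le:poly}, there is a constant $C_3$ such that $\|e_*(\cdot,x)\|\le e^{C_3\sqrt j}/\sqrt{(2j)!}$ whenever $N=2j\ge2$ and $|x|\le M$. Let $s$ be the least integer $s\ge d$ with $\hat v_se^{C_3\sqrt s}\le\bar v_s$. Since $\bar v_j/\bar v_d\ge(j-d)!$, we have $s-d\le C\sqrt d$. By minimality of $s$ and $\bar v_s\le2s\bar v_{s-1}$, all $\hat v_j$ and $\bar v_j$ with $d\le j\le s$ are within a factor $e^{C\sqrt d}$ of $\bar v_d$. Together with \eqref{eq:rho}, this yields
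\begin{equation}\label{eq:hatrho}
\hat v_j/\bar v_j\ge e^{s-j-C\sqrt d}\qquad(0\le j\le s).
\end{equation}

\step{Step 2: A large set of perturbations.}
From now on we use \eqref{eq:newton} with $\omega_N=\hat\pi_s^2$. For $\chi\in\{1,M+x,M-x\}$, let $p^\chi_j$ be the orthonormal polynomials of $\chi\,dG_1$. The \emph{test polynomials} are the products $\chi p_i^\chi p_j^\chi$ with $i,j<s$, together with $p_s^1p_j^1$ for $j<s$. All have degree less than $2s$.

For $\chi\ne1$ we have $\chi\ge\chi^2/(2M)$ on $[-M,M]$. The monic orthogonal polynomial of degree $j$ for $\chi\,dG_1$ therefore has squared norm at least $\hat v_{j+1}/(2M)$. By Lemma~\ref{le:poly} and \eqref{eq:hatrho}, if $\|F_\nu\|\le\eps$, then every test polynomial satisfies
\[
|\nu(\chi p_i^\chi p_j^\chi)|\le\exp\{C\sqrt d-(s-i)/2-(s-j)/2\}.
\]
So there is an index $i_0\ge0$ with $s-i_0\le C\sqrt d$ such that this is at most $1/(8s)$ unless $i,j\ge i_0$.

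By the three-term recurrence, each $p_i^\chi$ with $i_0\le i\le s$ is a combination of $p_{i_0}^\chi$ and $p^\chi_{i_0+1}$ with polynomial coefficients of degree at most $s-i_0$. The test polynomials with $i,j\ge i_0$ thus span a space of dimension at most $C\sqrt d$. The maximum of $|\nu(P)|$ over them is a seminorm of rank at most $C\sqrt d$. It is bounded by $e^{C\sqrt d}$ on the ellipsoid $\{\nu(1)=0,\ \|F_\nu\|\le\eps/2\}$.

We can therefore split this ellipsoid into $e^{Cd}$ pieces of diameter at most $1/(8s)$ in the seminorm. Take the piece of largest volume and subtract one of its points. By Lemma~\ref{le:vol}, we obtain a set $\mathcal K$ with
\[
\mathrm{vol}(\mathcal K)\ge e^{-Cd}\prod_{l=1}^{2s-1}\frac{\beta_l}{\sqrt n},
\]
on which $\nu(1)=0$, $\|F_\nu\|\le\eps$, and $|\nu(P)|\le1/(8s)$ for every test polynomial $P$.

\step{Step 3: Realizing the perturbations with $s$ atoms.}
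Let $p(x)=(1+|x|)^{2s}e^{3x^2}$ and $\theta=\hat v_sC_4^{-s}\le1$, where $C_4$ is a large constant. Fix $\tau\in[1,2]$, $\nu\in\mathcal K$ and a measure $\gamma'$ with $\gamma'(p)\le\theta$. Consider the functional $\Lambda=\tau(G_1+\nu)-\gamma'$ on polynomials of degree less than $2s$.

Every test polynomial satisfies $|P|\le C^sp/\hat v_s$, and so $|\Lambda(P)-\tau G_1(P)|\le1/(2s)$. The three matrices $(\Lambda(\chi p_i^\chi p_j^\chi))_{i,j<s}$ therefore have eigenvalues in $[1/2,5/2]$. By Gauss quadrature, $\Lambda$ is integration against a measure $\sigma$ with $s$ atoms. Positivity for $\chi=M\pm x$ places these atoms in $(-M,M)$. We record three further properties.
\begin{itemize}
\item $\Han(\sigma)\le(5/2)^s\prod_{j<s}\hat v_j$.
\item Each weight satisfies $w_i\prod_{j\ne i}(x_i-x_j)^2\ge\hat v_{s-1}/2$, and so $w_i>\theta$. Thus $\sigma$ consists of the $s$ largest atoms of $\sigma+\gamma'$.
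\item Polynomials of degree less than $s$ span $L^2(\sigma)$, and so $\sigma(\hat\pi_s^2)\le2\hat v_s\sum_{j<s}\Lambda(p_s^1p_j^1)^2\le\hat v_s$.
\end{itemize}
Let $G=(\sigma+\gamma')/\tau$. This is a probability measure, and by \eqref{eq:newton},
\[
f_G-f_{G_1}=F_\nu+\int\hat\pi_s(x)^2e_*(\cdot,x)\,d(G-G_1)(x).
\]
By the choice of $s$, each of $\sigma$ and $G_1$ contributes at most $n^{-1/2}$ to the norm of the integral. So does $\gamma'$, because $\hat\pi_s(x)^2\|e_*(\cdot,x)\|\le C^sp(x)/\sqrt{(2s)!}$. Hence $\|f_G-f_0\|\le5\eps$ and $\D(G)\le4\eps$.

\step{Step 4: Integration.}
By \eqref{eq:tilt}, $\PP(\gamma(p)\le\theta)\ge e^{-\alpha H(\log p)}\PP(\gamma(1)\le\theta)\ge e^{-Cd}\bar v_d^\alpha$. For fixed $\gamma'$, the moment vectors of the measures $\sigma$ in Step~3 fill a set of volume at least $\mathrm{vol}(\mathcal K)$. A given $\gamma$ has at most one set $S$ of atoms for which $(\gamma_S,\gamma-\gamma_S)$ is a pair $(\sigma,\gamma')$ of this kind. So \eqref{eq:mecke} gives
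\[
\Pi(\D\le4\eps)\ge e^{-Cd}\,\bar v_d^\alpha\prod_{j<s}\hat v_j^{-2}\prod_{l=1}^{2s-1}\frac{\beta_l}{\sqrt n}
\ge e^{-Cd}\,V\prod_{j=d}^{s-1}\Big(\frac{\bar v_j}{\hat v_j}\Big)^2 .
\]
The last product has at most $C\sqrt d$ factors, each at least $e^{-C\sqrt d}$. This proves \eqref{eq:massL}.\qed

\section{Contraction proofs}

Let $a=1/(3+\kappa)$, $B=e^{34/a}$ and $K=5B^2$. To cover the smoothed priors as well, we now let $(\eps,d)$ be any pair with
\begin{equation}\label{eq:pair}
1\le d\le d(\bmu),\qquad \sqrt{d/n}\le\eps\le n^{-a},\qquad v_d\le\eps\sqrt{(2d)!}.
\end{equation}
The pair in Proposition~\ref{pr:mass} is an example. For $t\ge1+M^2$ define the increasing convex sets
\[
\cS(t):=\Big\{G:\ \D(G)\le t\eps,\ \int_{|x|>\sqrt{dt}}e^{Kx^2}dG\le\eps\Big\}.
\]
We also write $\|g\|_w:=\|\varphi g\|$ and $\mathcal I(G):=\int_{-T}^T(\delta_G-\delta_\star)^2f_G$. The leave-one-out posterior is $\Pi_i:=\Pi(\cdot\mid\bZ_{-i})$, and the averaged posteriors are $\overline\Pi:=\E_{\bmu}\Pi(\cdot\mid\bZ)$ and $\overline\Pi_i:=\E_{\bmu}\Pi_i$.

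\subsection{Preliminary lemmata}

\begin{lemm}\label{le:sieve}
Let $G\in\cS(t)$, $r=t\eps$ and $g=(f_G-f_0)/\varphi$.
\begin{enumerate}
\item[(i)] There is a polynomial $P$ of degree at most $Cdt$ with $\|g-P\|_w+\|g'-P'\|_w\le r/100$. Also, $|g(z)|+|g'(z)|\le re^{Cdt+az^2/68}$ for all $z$.
\item[(ii)] There is a constant $\eta>0$ such that, if $dt\le\eta\log n$, then $|f_G/f_0-1|\le1/2$ on $[-T,T]$ and
\[
\|g\|_w\le Cr,\qquad\mathcal I(G)\le Cdt\,r^2,\qquad\int f_0^2/f_G\le1+16\D(G)^2+1/n .
\]
\end{enumerate}
\end{lemm}

\begin{proof}
(i) Put $L=\sqrt{dt}$ and $\nu=G-G_0$, and take nodes with $\omega_{2d}=\pi_d^2$. The definition of $\cS(t)$ gives $\int e^{2(|x|+M)\sqrt{2d}}dG\le e^{CL^2}$. By Cauchy--Schwarz and Lemma~\ref{le:poly}, for $j\le2d$,
\[
|\nu(\omega_j)|\le2r\Big(\int\widetilde\omega_j^2(f_G+f_0)\Big)^{1/2}\le re^{CL^2}(2L)^j .
\]
By \eqref{eq:pair}, the quantity $(G+G_0)(\pi_d^2)=2v_d+\nu(\pi_d^2)$ obeys the same bound with $j=2d$.

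Now expand $x^l$ by Newton's formula. Its divided differences of order $j$ on $[-y,y]$ are at most $\binom ljy^{l-j}$ in absolute value. Splitting the remainder at $|x|=L$ gives
\[
|\nu(x^l)|\le re^{CL^2}(3L)^l+\int_{|x|>L}(3|x|)^l\,dG .
\]
Since $(3y)^l\le\sqrt{l!}\,B^{-l}e^{Ky^2}$ for $y\ge0$, we obtain
\begin{equation}\label{eq:coef}
g=\sum_{l\ge1}c_l\frac{\He_l}{\sqrt{l!}},\qquad c_l:=\frac{\nu(x^l)}{\sqrt{l!}},\qquad|c_l|\le re^{Cdt}B^{-l}.
\end{equation}
We have $\He_l'=l\He_{l-1}$, and $\|\He_l\|_w\le C\sqrt{l!}\,e^{2M\sqrt l}$ by Lemma~\ref{le:poly}. Truncating the series at a large multiple of $dt$ gives $P$. The pointwise bound follows from \eqref{eq:herm} and $|z|\sqrt l\le\frac l2\log B+z^2/(2\log B)$.

(ii) On $[-T,T]$ we have $z^2\le17\log n$ and $\varphi/f_0\le n^{o(1)}$. So (i) gives $|f_G/f_0-1|\le n^{-3a/4+C\eta+o(1)}\le1/2$ for small $\eta$. This interval therefore contributes at most $C\D(G)^2$ to $\|g\|_w^2$. By the pointwise bound, its complement contributes at most $r^2$.

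The Bernstein inequality of \citet[Lemma~9]{CW} states that $\|P'\|_w\le(2M+1)\sqrt{l+1}\,\|P\|_w$ for polynomials of degree $l$, whenever $G_0$ is supported on $[-M,M]$. With (i), it gives $\|g'\|_w^2\le Cdt\,r^2$. The bound on $\mathcal I(G)$ follows from $|\delta_\star|\le M$ and
\begin{equation}\label{eq:score}
f_G\,(\delta_G-\delta_\star)=\varphi\,(g'-\delta_\star g).
\end{equation}

Finally, $\int f_0^2/f_G-1=\int(f_G-f_0)^2/f_G$. The interval $[-T,T]$ contributes at most $12\D(G)^2$. Its complement contributes at most $\int_{|z|>T}(f_0^2/f_G+f_G)\le4\D(G)^2+1/n$. Here we used \eqref{eq:tail} and its consequence $f_G(z)\ge\varphi(|z|+M+2)/2$.
\end{proof}

\begin{lemm}\label{le:contr}
Suppose that for a set $\mathcal G$, a number $V'>0$, a constant $t_1$ and all $t\ge t_1$,
\begin{gather*}
\Pi(\cS(t_1))\ge e^{-Cn\eps^2}V',\qquad
\Pi(\mathcal G\cap\{\D\le t\eps\})\le e^{Cd\log^2(et)}V',\\
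\Pi\big(\mathcal G\cap\{\D\le t\eps\}\setminus\cS(t)\big)\le e^{-ctn\eps^2}V'.
\end{gather*}
Then there is a constant $t_0$ such that, for $t\ge t_0$, the measures $\overline\Pi$ and $\overline\Pi_i$ give $\mathcal G\setminus\cS(t)$ mass at most $e^{-cdt}$.
\end{lemm}

\begin{proof}
Products below run over the $n'\in\{n-1,n\}$ observations in use, and $\overline\Pi_*$ is the corresponding averaged posterior. As in \citet{IK}, the AM--GM inequality handles the fixed means. For $\psi\ge0$,
\begin{equation}\label{eq:amgm}
\E_{\bmu}\prod_j\psi(Z_j)\le\Big(\frac n{n'}\int\psi f_0\Big)^{n'}\le e\Big(\int\psi f_0\Big)^{n'}.
\end{equation}
Put $X(\mathcal U):=\int_{\mathcal U}\prod_j(f_G/f_0)(Z_j)\,d\Pi(G)$, and let $X$ be the integral over all $G$. Following \citet{Walker}, we work with square roots of these integrals.

\step{Step 1: The denominator.}
Let $\mathcal B\subset\cS(t_1)$, with $\D\le r_0$ on $\mathcal B$. Jensen's inequality, \eqref{eq:amgm} and Lemma~\ref{le:sieve}(ii) give $\E X^{-1}\le W:=e^{2+16nr_0^2}/\Pi(\mathcal B)$. A probability is at most its fourth root. So Cauchy--Schwarz, Jensen's inequality and \eqref{eq:amgm} give, for every $\mathcal U$,
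\begin{equation}\label{eq:post}
\overline\Pi_*(\mathcal U)^4\le W\big(\E\sqrt{X(\mathcal U)}\big)^2\le e\,W\,\Pi(\mathcal U).
\end{equation}
In the rest of this proof $\mathcal B=\cS(t_1)$, so that $W\le e^{Cn\eps^2}/V'$.

\step{Step 2: One shell.}
Let $r=t\eps$ and $\mathcal U_t=\mathcal G\cap\cS(t)\cap\{\D>r/2\}$. Define the norm
\[
|u|_r:=\inf\{\|u_1\|+\|u_2\|_{L^1}/r:\ u=u_1+u_2\}.
\]
The identity $f_G-f_0=2\sqrt{f_0}(\sqrt{f_G}-\sqrt{f_0})+(\sqrt{f_G}-\sqrt{f_0})^2$ gives $|f_G-f_0|_r\le5r$ on $\mathcal U_t$. By Lemma~\ref{le:sieve}(i), these differences lie within $r/100$ of a space of dimension at most $Cdt$. So $\mathcal U_t$ splits into $e^{Cdt}$ cells of diameter at most $r/10$.

Fix a density $f$ in a cell and let $\psi=(\sqrt f-\sqrt{f_0})/(\sqrt f+\sqrt{f_0})$. Then $|\psi|\le1$, $\int\psi^2f_0\le2r^2$ and $\int\psi(f-f_0)\ge r^2/2$. For every $G$ in the cell it follows that $\int\psi(f_G-f_0)\ge r^2/4$ and $\int\psi^2f_G\le8r^2$. Since $e^y\le1+y+y^2$ for $|y|\le1$,
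\[
\int e^{\psi/80}f_0\cdot\int e^{-\psi/80}f_G\le e^{-r^2/640}.
\]
Multiply and divide $X(\text{cell})$ by $\prod_je^{\psi(Z_j)/80}$, and apply Cauchy--Schwarz and \eqref{eq:amgm}. This gives $\E\sqrt{X(\text{cell})}\le Ce^{-cnr^2}\Pi(\text{cell})^{1/2}$. Summing over the cells and using \eqref{eq:post}, we find
\[
\overline\Pi_*(\mathcal U_t)^4\le\exp(Cn\eps^2+Cdt-ct^2n\eps^2).
\]

\step{Step 3: Summation.}
Let $\mathcal U_t'=\mathcal G\cap\{\D\le t\eps\}\setminus\cS(t)$. By \eqref{eq:post}, $\overline\Pi_*(\mathcal U'_t)^4\le e^{(C-ct)n\eps^2}$. The set $\mathcal G\setminus\cS(t)$ is covered by the sets $\mathcal U'_{2^jt}$ with $j\ge0$ and $\mathcal U_{2^jt}$ with $j\ge1$. Since $n\eps^2\ge d$, summing the bounds proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{th:contr}}

Take $d=d(\bmu)$, $\eps^2=d/n$, $V'=V$, and let $\mathcal G$ contain all distributions. For large $t_1$, the second and third hypotheses of Lemma~\ref{le:contr} follow from \eqref{eq:massU} and from \eqref{eq:massT} with $K'=K$ and $L^2=dt$. The first follows by subtracting the third, at $t=t_1$, from \eqref{eq:massL}.\qed

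\section{Regret proofs}

\subsection{Preliminary lemmata}

Write $\hat\mu_i=\hat\mu_i(\Pi)$ and $\Delta:=n^{-1}\sum_i\E_{\bmu}(\hat\mu_i-\delta_\star(Z_i))^2$.

\begin{lemm}\label{le:red}
We have $\Delta/2-C/n\le\Reg(\hmu(\Pi),\bmu)\le2\Delta+C/n$ and $\RPE^2(\bmu)\ge cv_1-C/n$.
\end{lemm}

\begin{proof}
The risk of an equivariant rule equals its Bayes risk when $\bmu$ is permuted uniformly at random. The best such rule is therefore the corresponding posterior mean $\hmu^{\mathrm{PE}}$, and by orthogonality
\[
\Reg(\hmu(\Pi),\bmu)=n^{-1}\E_{\bmu}\|\hmu(\Pi)-\hmu^{\mathrm{PE}}\|_2^2 .
\]
\citet[Theorem~5.1 and Corollary~5.2]{GR} prove that $\sum_i\E_{\bmu}(\hat\mu_i^{\mathrm{PE}}-\delta_\star(Z_i))^2\le C$ for bounded normal means. This gives the first claim. It also shows that $\RPE^2$ is within $C/n$ of the Bayes risk under $G_0$, which equals
\[
\frac12\iiint(x-y)^2\,\frac{\varphi(z-x)\varphi(z-y)}{f_0(z)}\,dz\,dG_0(x)\,dG_0(y).
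\]
Since $f_0\le1$, this is at least $cv_1$.
\end{proof}

\begin{lemm}\label{le:crude}
For every $G$, we have $\mathcal I(G)\le C(\D(G)^2+1/n)\log^3n$, and the integrand of $\mathcal I(G)$ is at most $C\log n$. Under Specification~\ref{spec},
\[
\E_{\bmu}\big[(\hat\mu_i-\delta_\star(Z_i))^2\mid\bZ_{-i}\big]\le n^{o(1)}\Big(\int\D^2\,d\Pi_i+\frac1n\Big),
\]
and the event $|Z_i|>T$ contributes at most $1/n$ to the left side.
\end{lemm}

\begin{proof}
We use two inequalities of \citet{JZ}, the second in the form of \citet[Theorem~E.1]{SG}. For all $G,G'$ and $0<\rho<(2\pi e)^{-1/2}$, with $b=\Hel(f_G,f_{G'})$,
\[
\Big(\frac{f_G'}{f_G}\Big)^2\le-\log(2\pi f_G^2),\qquad
\int\Big(\frac{f_G'}{f_G\vee\rho}-\frac{f_{G'}'}{f_{G'}\vee\rho}\Big)^2f_G\le Cb^2\big(|\log\rho|^3\vee|\log b|\big).
\]
Take $\rho=n^{-20}$, so that $f_0\ge\rho$ on $[-T,T]$. The first inequality bounds the integrand of $\mathcal I(G)$ by $C\log n$, and by $C\rho\log n$ where $f_G<\rho$. The second bounds the rest of the integral.

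Let $\overline G_i=\int G\,d\Pi_i$. Bayes' formula gives the representation of \citet{Datta}:
\begin{equation}\label{eq:loo}
\Pi(dG\mid\bZ)=\frac{f_G(Z_i)}{f_{\overline G_i}(Z_i)}\,\Pi_i(dG),\qquad\hat\mu_i=\delta_{\overline G_i}(Z_i).
\end{equation}
As observed by \citet{IK}, conjugacy implies that $\overline G_i$ dominates $\alpha/(\alpha+n-1)$ times a mixture of the laws $H*\Nor(0,A)$. Hence
\begin{equation}\label{eq:crude0}
f_{\overline G_i}(z)\ge cn^{-1}e^{-z^2},\qquad|\hat\mu_i|\le C(|Z_i|+\sqrt{\log n}).
\end{equation}
This handles $|Z_i|>T$. On $[-T,T]$ we have $f_{\overline G_i}\ge\rho$ and $\varphi(z-\mu_i)\le n^{o(1)}f_0(z)$. Apply the second inequality to the pair $(G_0,\overline G_i)$ and use the convexity of $\D^2$.
\end{proof}

\begin{lemm}\label{le:regret}
Let $(\eps,d)$ satisfy \eqref{eq:pair}. Suppose that for all $t$ above a constant $t_0$, the measures $\overline\Pi$ and $\overline\Pi_i$ give $\cS(t)^c$ mass at most $e^{-cdt}+Cn^{-2}$. Then $\Reg(\hmu(\Pi),\bmu)\le Cd\eps^2$.
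\end{lemm}

\begin{proof}
By Lemma~\ref{le:red} it suffices to bound $\Delta$. Let $t_*$ be the largest number of the form $2^jt_0$ with $dt_*\le\eta\log n$. Under each of $\overline\Pi$ and $\overline\Pi_i$, the set $\cS(t_*)^c$ has mass at most $n^{-c}$, and $\D^4$ has mean at most $C\eps^4$.

\step{Step 1: Exceptional events.}
The event $\mathcal A_i=\{\Pi_i(\cS(t_*))\ge1/2\}$ depends only on $\bZ_{-i}$ and fails with probability at most $2n^{-c}$. By Lemma~\ref{le:crude} and Cauchy--Schwarz, the events $\mathcal A_i^c$ and $\{|Z_i|>T\}$ contribute at most $C\eps^2$ to $\Delta$.

\step{Step 2: Averaging over the means.}
On $\mathcal A_i$, Lemma~\ref{le:sieve}(ii) gives $f_{\overline G_i}\ge f_0/4$ on $[-T,T]$. By \eqref{eq:loo} and Jensen's inequality, the rest of $\E_{\bmu}(\hat\mu_i-\delta_\star(Z_i))^2$ is at most
\[
4\int\mathcal I_i\,d\overline\Pi_i,\qquad
\mathcal I_i(G):=\int_{-T}^T(\delta_G-\delta_\star)^2(z)\,f_G(z)\,\frac{\varphi(z-\mu_i)}{f_0(z)}\,dz .
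\]
Since $\mathcal I_i\le n^{o(1)}$ and $\overline\Pi_i(\D>1/8)\le C\eps^4$, we may restrict the integral to $\{\D\le1/8\}$. On this set $\E_{\bmu}f_G(Z_i)\ge c$, by \eqref{eq:tail}. Take expectations in \eqref{eq:loo}, using $f_{\overline G_i}\le1$ and the independence of $Z_i$ and $\Pi_i$. This gives $\overline\Pi_i\le C\,\overline\Pi$ on $\{\D\le1/8\}$. The dominating measure does not depend on $i$, and $n^{-1}\sum_i\mathcal I_i=\mathcal I$. Therefore
\[
\Delta\le C\int\mathcal I\,d\overline\Pi+C\eps^2 .
\]

\step{Step 3: Integration.}
By Lemma~\ref{le:crude} and Cauchy--Schwarz, $\cS(t_*)^c$ contributes at most $C\eps^2$ to the integral. By Lemma~\ref{le:sieve}(ii), $\cS(t_*)$ contributes at most
\[
Cd\eps^2\Big\{1+\sum_{t=2^jt_0\le t_*}t^3\big(e^{-cdt/2}+Cn^{-2}\big)\Big\}\le Cd\eps^2 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:mse}}

The proof of Theorem~\ref{th:contr} verifies the hypothesis of Lemma~\ref{le:regret} with $d=d(\bmu)$ and $\eps^2=d/n$. This gives the upper bound.

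The lower bound is due to \citet[Theorem~1]{PW}. They show that for every estimator there is a $G$ on $[-M,M]$ such that, with $\mu_i$ i.i.d.\ from $G$, the average risk exceeds the Bayes risk of $G$ by $ck_n^2/n$. Now $\RPE^2(\bmu)$ is at most the Bayes risk of $G_0$. By concavity, the expectation of the latter is at most the Bayes risk of $G$. So $\Reg(\hmu,\bmu)$ has mean at least $ck_n^2/n$.\qed

\section{Proofs for smoothed priors}

Here we localize by means of the contraction theorem of \citet{IK}. Under Specification~\ref{spec}, it states that with probability at least $1-4/n^2$ the posterior mass of $\{\D\ge C\eps_n(\Pi)\}$ is at most $e^{-cn\eps_n^2(\Pi)}$. Up to constants it also applies to $\Pi_i$, because deleting one mean moves $f_0$ by at most $n^{-1/2}$ in Hellinger distance. Let $\bar r$ be a large multiple of $\eps_n(\Pi)$, and let $\mathcal G=\{\D\le\bar r\}$. Then $\overline\Pi$ and $\overline\Pi_i$ give $\mathcal G^c$ mass at most $Cn^{-2}$.

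For $G=Q*\Nor(0,A)$ we have $\Hel(f_G,f_Q)\le A$. Splitting according to whether the draw from $Q$ exceeds $L/2$ in absolute value also gives, for small $A$,
\begin{equation}\label{eq:smoothtail}
\int_{|x|>L}e^{Kx^2}dG\le2\int_{|x|>L/2}e^{2Kx^2}dQ+2e^{-L^2/(16A)} .
\end{equation}
Finally, Lemma~\ref{le:red} implies, for the rule $\hmu(\Pi)$,
\begin{equation}\label{eq:root}
R-\RPE\le\sqrt{\Reg},\qquad\text{and}\qquad R-\RPE\le C\,\Reg/\sqrt{v_1}\quad\text{if }v_1\ge n^{-1/2}.
\end{equation}

\subsection{Proof of Theorem~\ref{th:rmse}}

Lemmas~\ref{le:red} and~\ref{le:crude} give $\Reg\le n^{-1+o(1)}$. By \eqref{eq:root}, this settles the case $v_1\ge n^{-1/2}$.

Otherwise $d(\bmu)=1$, and we take $d=1$ and $\eps=n^{-1/2}$. At frequency one, the Fourier transform of $f_G$ has modulus at most $e^{-(1+A)/2}$, and that of $f_0$ has modulus at least $e^{-1/2}(1-v_1/2)$. The two transforms differ by at most $C\D(G)$, and so $A\le C(\eps+\D(G))$.

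On $\mathcal G\cap\{\D\le t\eps\}$ we therefore have $A\le C\min(t\eps,\bar r)$ and $\D(Q)\le Ct\eps$. If in addition $G\notin\cS(t)$, then \eqref{eq:smoothtail} gives $\int_{|x|>\sqrt t/2}e^{2Kx^2}dQ>\eps/4$. Doubling gives $\Gamma([0,Ct\eps])\le Ct^C\,\Gamma([0,\eps])$. Apply Proposition~\ref{pr:mass} to $Q$ with $K'=2K$. It verifies the last two hypotheses of Lemma~\ref{le:contr} with $V'=\Gamma([0,\eps])V$.

The event $\{A\le\eps,\ \D(Q)\le4\eps\}$ has prior mass at least $cV'$ and implies $\D(G)\le5\eps$. The first hypothesis follows by subtraction, as before. Lemma~\ref{le:regret} now gives $\Reg\le C/n$, and \eqref{eq:root} gives the upper bound.

For the lower bound, take the two constant vectors with entries $\pm(M\wedge n^{-1/2})$. Both have $\RPE=0$, and the Kullback--Leibler divergence between their laws is at most $2$. Le Cam's two-point bound gives $R\ge c/\sqrt n$ at one of them.\qed

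\subsection{Proof of Theorem~\ref{th:general}}

\step{Step 1: The tail condition is automatic.}
Let $(\eps,d)$ satisfy \eqref{eq:pair}. Let $G=Q*\Nor(0,A)$ belong to $\mathcal G$, with $Q$ supported on $[-R_H,R_H]$ and $A\le\bar A$. A monic polynomial of degree $d$ has second moment at least $d!A^d$ under $\Nor(x,A)$. By Cauchy--Schwarz and Lemma~\ref{le:poly},
\[
d!\,A^d\le G(\pi_d^2)\le v_d+C^d\sqrt{(2d)!}\,\bar r\le C^d\,d!\,n^{-a}.
\]
Hence $A\le Cn^{-a/d}\le Cd/\log n=o(1)$. For $t$ above a constant, \eqref{eq:smoothtail} gives $\int_{|x|>\sqrt{dt}}e^{Kx^2}dG\le2n^{-ct}\le\eps$. So $\D(G)\le t\eps$ implies $G\in\cS(t)$.

\step{Step 2: Regret.}
Take $\eps^2=n^{-1}d(\bmu)\log n+n^{-2/(2+\kappa)}$. Let $d=1$ if $v_1\le\eps$, and $d=d(\bmu)$ otherwise. By \eqref{eq:massL} and Specification~\ref{spec}, the event $\{A\le\eps,\ \D(Q)\le4\eps\}$ has prior mass at least $e^{-Cn\eps^2}$. By Step~1, Lemma~\ref{le:contr} applies with $V'=1$. Lemma~\ref{le:regret} gives $\Reg\le Cd\eps^2$, which proves the second bound.

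The first bound follows from $R-\RPE\le\sqrt{\Reg}$ if $d(\bmu)=1$, and also if $\kappa>0$ and $v_1\le\eps$. In all other cases $v_1\ge n^{-1/(2+\kappa)}$, and it follows from the second part of \eqref{eq:root}.\qed

\subsection{Proof of Theorem~\ref{th:sub}}

Here $\kappa=0$ and $\bar r=Cn^{-1/2}\log n$. Only the lower bound remains to be proved.

\step{Step 1: The means.}
Let $s$ be an even integer with $s\sim k_n/10$, so that $s^s=n^{1/10+o(1)}$. Let $r^2=c_1s\log n/n$, where $c_1$ is a small constant chosen in Step~2. Define $A_0$ by $s!A_0^s=r\sqrt{(2s)!}$. Then $r\le A_0^s\le2^sr$, and so $A_0=s^{-5+o(1)}$.

Let $G_*$ be the $s$-point Gauss quadrature of $\Nor(0,A_0)$. Its nodes are at most $2\sqrt{sA_0}\le s^{-3/2}$ in absolute value. It matches the normal moments of order less than $2s$, and its moment of order $2s$ is smaller by $s!A_0^s$. Choose $\bmu$ by rounding its weights to multiples of $1/n$. This changes each moment by $O(s/n)$, and $\|f_0-f_{G_*}\|=O(s/n)$.

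Apply \eqref{eq:newton} at the doubled nodes, and Lemma~\ref{le:poly} with $s^{-3/2}$ in place of $M$. Under $\Nor(0,A_0)$, the polynomial $\omega_{2s}\ge0$ has mean $s!A_0^s$. For $|x|\le s^{-1/2}$ we have $\|e_*(\cdot,x)\|\le C/\sqrt{(2s)!}$. The region $|x|>s^{-1/2}$ has probability at most $e^{-s^3}$ and contributes $o(r)$ by Cauchy--Schwarz. Hence $\D(\Nor(0,A_0))\le Cr$, where $C$ does not depend on $c_1$.

Let $\mathcal B=\{|A-A_0|\le n^{-1/2},\ \Hel(f_Q,\varphi)\le4n^{-1/2}\}$. Then $\D\le Cr$ on $\mathcal B$. Applying \eqref{eq:massL} to the zero vector gives $\Pi(\mathcal B)\ge n^{-C}$. We use the pair $(\eps,d)=(\bar r,d(\bmu))$. By Step~1 of the preceding proof, the prior draws in $\mathcal G$, including those in $\mathcal B$, lie in $\cS(t_1)$ for a constant $t_1$. So \eqref{eq:post} gives
\begin{equation}\label{eq:stuck}
\overline\Pi_i(\mathcal U)^4\le n^{C+Cc_1s}\,\Pi(\mathcal U)\qquad\text{for every }\mathcal U .
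\end{equation}

\step{Step 2: The posterior keeps $A$ near $A_0$.}
Let $\mathsf m_l(u)$ be the $l$th moment of $\Nor(0,u)$, extended as a polynomial to all real $u$. Put $u=A_0-A$. Integrate the Hermite polynomial of degree $l$ and variance $1+A$ against $f_G-f_{\Nor(0,A_0)}$. These densities are uniformly sub-Gaussian, so Cauchy--Schwarz gives, on $\mathcal G$,
\begin{equation}\label{eq:Qmom}
|Q(x^l)-\mathsf m_l(u)|\le C^l\sqrt{l!}\,\bar r\le\xi:=C^s\sqrt{s!}\,\bar r\le n^{-2/5}\qquad(l\le s).
\end{equation}

Fix $A$ with $u>A_0^4$, and let $J=\lfloor s/100\rfloor$. The orthonormal polynomials $p_j$ of $\Nor(0,u)$ with $j<J$ have coefficients bounded by $s^{11J}\le n^{1/50}$. By \eqref{eq:Qmom}, their Gram matrix under $Q$ is within $o(1)$ of the identity in operator norm. Apply Lemma~\ref{le:upper} to $Q$, with $I=\RR$, $p=\sum_jp_j^2$, $U=3J$ and $1\le\gamma(1)\le2$. It bounds the prior probability of \eqref{eq:Qmom} by
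\[
C^JA_0^{-4J^2}\xi^{2J-1}\le n^{-J/2}.
\]
Integrate over $A$ and take $c_1$ small in \eqref{eq:stuck}. Then $\overline\Pi_i(\mathcal G\cap\{u>A_0^4\})\le n^{-cs}$. By Markov's inequality and the contraction theorem quoted above, with probability at least $1/2$,
\begin{equation}\label{eq:good}
\Pi_i(\mathcal G\cap\{u\le A_0^4\})\ge1-n^{-20}.
\end{equation}

\step{Step 3: The moment of order $2s$ is biased.}
On $\mathcal G\cap\{u\le A_0^4\}$, the case $l=2$ of \eqref{eq:Qmom} gives $u\ge-C\bar r$, so $|u|\le A_0^4$. For $s\le l\le2s$ we then have $|\mathsf m_l(u)|\le(2sA_0^4)^{s/2}\le\xi$. In particular $Q(x^s)\le2\xi$. Since $s$ is even and $Q$ has compact support, $|Q(x^l)|\le C^s\xi$ in the same range.

Thus $|Q(x^l)-\mathsf m_l(u)|\le C^s\xi$ for all $l\le2s$. The moments of $\Nor(0,A)$ up to order $2s$ are at most one, so the binomial formula gives
\[
|G(x^{2s})-\mathsf m_{2s}(A_0)|\le C^s\xi=o\big(r\sqrt{(2s)!}\big).
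\]
By Step~1, the coefficient in \eqref{eq:coef} satisfies $c_{2s}\ge r/2$.

\step{Step 4: Regret.}
On the event \eqref{eq:good}, let $G$ now denote the mean of $\Pi_i$ conditioned on $\mathcal G\cap\{u\le A_0^4\}$. By convexity, $G\in\cS(t_1)$ and $c_{2s}\ge r/2$. With $g$ as in Lemma~\ref{le:sieve},
\[
\int(g')^2\varphi=\sum_ll\,c_l^2\ge sr^2/2 .
\]
By part (i) of that lemma, the region $|z|>T$ contributes $o(r^2)$. By part (ii) and $|\delta_\star|\le s^{-3/2}$, we have $\|\delta_\star g\|_w=o(r)$.

On $[-T,T]$, the functions $f_G$, $f_0$ and $\varphi(\cdot-\mu_i)$ are within constant factors of $\varphi$, and in particular $f_G\ge n^{-9}$. So \eqref{eq:good} gives $|\delta_{\overline G_i}-\delta_G|\le1/n$ there. Together with \eqref{eq:score} and \eqref{eq:loo}, these bounds yield $\E_{\bmu}(\hat\mu_i-\delta_\star(Z_i))^2\ge csr^2$ for every $i$. Hence $\Delta\ge cn^{-1}k_n^2\log n$, and Lemma~\ref{le:red} completes the proof.\qed

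\end{document}
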